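\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{mathpazo}
\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\se}{\subseteq}
\newcommand{\fhi}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\oM}{\overline{M}}
\newcommand{\dc}{d^{c}}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
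\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Dendrite actions of K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\Gamma$ be the fundamental group of a compact K\"ahler manifold or of a smooth quasi-projective variety. We prove that every non-elementary action of $\Gamma$ by homeomorphisms on a dendrite comes from a holomorphic fibration over a hyperbolic orbifold curve. This extends the Gromov--Schoen theorem on trees to actions that preserve no metric. In particular, $\Gamma$ has no such action if it has Kazhdan's property~(T). The proof is a Bochner formula for harmonic measures, in which the curvature tensor is built from the way arcs overlap.
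\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\renewcommand{\thesubsection}{{\thesection.\Alph{subsection}}}

\section{Introduction}
A \emph{dendrite} is a locally connected continuum that contains no simple closed curve. The subject of this article is the following question: how can the fundamental group of a K\"ahler manifold act on a dendrite, if nothing is assumed beyond continuity?

Dendrites include compactifications of trees and of $\RR$-trees, but their homeomorphisms are far more flexible than isometries. Duchesne and Monod~\cite{DM2} showed that the homeomorphism group of a generalised Wa\.zewski dendrite is simple and has bounded orbits in all its isometric actions. Following them, we call an action on a dendrite \emph{elementary} if it preserves a point or a pair of points. They proved in~\cite{DM1} that lattices in simple groups of higher rank have only elementary actions; see also~\cite{Shi-Xu}. Their obstruction is a class in bounded cohomology, and it is therefore silent about groups with features of negative curvature, such as complex hyperbolic lattices or mapping class groups.

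\medskip
We call \emph{quasi-K\"ahler} the complement $M$ of a proper analytic subset in a connected compact K\"ahler manifold. This covers compact K\"ahler manifolds and smooth quasi-projective varieties. A \emph{fibration} $f\colon M\to C$ is, roughly, a holomorphic map onto a curve with connected general fibre. It induces a surjection from $\pi_1(M)$ onto an orbifold group $\Lambda_f$, and we say that $f$ is \emph{hyperbolic} if $\Lambda_f$ is a non-elementary Fuchsian group; see Section~\ref{sec:fib}. Free groups and surface groups have a wealth of actions on dendrites, and fibrations pass these on to $\pi_1(M)$. Our main result is that there is no other source.

\begin{thm}\label{thm:i:main}
Let $M$ be a quasi-K\"ahler manifold. Suppose that $\Gamma=\pi_1(M)$ acts non-elementarily on a dendrite, and let $X$ be the minimal invariant sub-dendrite.

Then there is a hyperbolic fibration $f\colon M\to C$ such that the kernel of $\Gamma\to\Lambda_f$ fixes every point of $X$ that is not interior to a free arc of $X$.
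\end{thm}

A \emph{free arc} is a non-trivial arc whose interior is open in $X$. If there is none, the action on $X$ simply factors through $\Lambda_f$. For instance, if $\pi_1(M)$ embeds densely in the homeomorphism group of a Wa\.zewski dendrite, then it is a Fuchsian group. In general, the action factors after a modification inside the free arcs (Theorem~\ref{thm:factor}), and this modification cannot be avoided (Example~\ref{ex:free}).

\medskip
One consequence is that the flexibility of dendrites produces no new group in this class.

\begin{cor}\label{cor:i:equiv}
For a quasi-K\"ahler manifold $M$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\pi_1(M)$ has a non-elementary action on a dendrite.
\item $\pi_1(M)$ acts on a simplicial tree without preserving a vertex, an edge, an end or a pair of ends.
\item $M$ has a hyperbolic fibration $f$ such that $\Lambda_f$ is not a triangle group.
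\end{enumerate}
\end{cor}

Both~\cite{DM1} and~\cite{DM2} ask for a Kazhdan group with a non-elementary action on a dendrite. The first case below shows that complex geometry cannot supply one. The second case applies to groups without property~(T), such as the lattices in $\mathrm{PU}(2,1)$ that uniformise fake projective planes~\cite{Mumford}.

\begin{cor}\label{cor:i:T}
Let $M$ be a quasi-K\"ahler manifold. Suppose either that $\pi_1(M)$ has property~(T), or that $M$ is projective of dimension at least two and of Picard number one.

Then every action of $\pi_1(M)$ on a dendrite is elementary.
\end{cor}

Since $M$ need not be compact, Theorem~\ref{thm:i:main} also applies to moduli spaces of curves. Let $\Mod_g$ be the mapping class group of a closed orientable surface of genus $g\geq 2$.

\begin{cor}\label{cor:i:mcg}
Let $\Gamma<\Mod_g$ be a subgroup of finite index.

If $\Gamma$ has a non-elementary action on a dendrite, then some finite index subgroup of $\Gamma$ maps onto a non-abelian free group.

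If $g\geq 7$ and $\Gamma$ contains the Torelli group, then every action of $\Gamma$ on a dendrite is elementary.
\end{cor}

In particular, Ivanov's conjecture that these groups have finite abelianisation for $g\geq 3$ implies that all their actions on dendrites are elementary. We do not prove that conjecture here. Nor do we say anything about elementary actions, which include all actions on an interval.

\medskip
For compact $M$ and isometric actions on trees, Theorem~\ref{thm:i:main} is due to Gromov and Schoen~\cite{GS}; for $\RR$-trees, see Korevaar--Schoen~\cite{KS} and Sun~\cite{Sun}. Delzant--Gromov~\cite{DG} and Napier--Ramachandran~\cite{NR} obtained fibrations from subgroups with many relative ends. Non-compact varieties were studied by Corlette--Simpson~\cite{CS} and Daskalopoulos--Mese~\cite{DaMe}, where the energy of maps near infinity is a central difficulty. All these arguments need an invariant metric or an invariant discrete family of cuts. An action on a dendrite provides neither.

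We work instead with probability measures on $X$. By compactness, there is always an equivariant harmonic family of them over the universal cover $\wM$. These are the harmonic measures of Garnett~\cite{Garnett}, whose discrete analogues have been used for non-smooth actions on the line in~\cite{DKNP, DH}. The Harnack inequality bounds their derivatives, so no condition at infinity is needed. The heart of the article is the following statement.

\begin{thm}\label{thm:i:pluri}
In the setting of Theorem~\ref{thm:i:main}, there is a $\Gamma$-equivariant map $m\colon\wM\to\Prob(X)$ such that all the functions $p\mapsto m_p(A)$, for $A\se X$ Borel, are pluriharmonic. Moreover, the holomorphic one-forms $\partial\, m(A)$ are pointwise proportional to each other.
\end{thm}

The proof follows the pattern of the Bochner formula of Siu~\cite{Siu} and Sampson~\cite{Sampson}. The new ingredient is the curvature. To two oriented arcs in $X$ we assign $1$, $-1$ or $0$ according to whether they overlap in the same direction, in opposite directions, or not at all. This sign is invariant under every homeomorphism. It also has the symmetries of a Riemann tensor, including the Bianchi identity. Once integrated against measures, it provides both a positive definite metric and a non-positive curvature term.

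\bigskip
\subsection*{Location of the proofs}
The tensor is studied in Section~\ref{sec:tensor}. Theorem~\ref{thm:i:pluri} combines Proposition~\ref{prop:harmonic} with Theorems~\ref{thm:pluri} and~\ref{thm:foliation}. Theorem~\ref{thm:i:main} is contained in Theorem~\ref{thm:factor}. The three corollaries are deduced in Section~\ref{sec:appl}.

\tableofcontents

\section{Preliminaries}
For background on dendrites, see~\cite[\S10]{Nadler}. Statements from~\cite{DM1} and~\cite{DM2} are numbered as in the arXiv versions.

\subsection{Dendrites}
Let $X$ be a dendrite. We write $[x,y]$ for the unique arc from $x$ to $y$, which is a point if $x=y$. It depends continuously on $(x,y)$ in the Hausdorff topology~\cite[Lemma~2.4]{DM1}. Connected subsets of $X$ are arcwise connected. Every sub-dendrite is the image of a canonical retraction, the \emph{first-point map}.

A point $b$ is an \emph{end} if $X\setminus\{b\}$ is connected, and a \emph{branch point} if $X\setminus\{b\}$ has at least three components. We denote the corresponding sets by $\Ends(X)$ and $\Br(X)$. A point that is not an end separates two points of any given countable dense set. Hence $X\setminus\Ends(X)$ is a countable union of interiors of arcs.

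For $b\in\Br(X)$, a \emph{branch at $b$} is a component of $X\setminus\{b\}$, and $\sB_b$ denotes the set of these. Branches are open, and there are countably many of them altogether. A \emph{tripod} is an ordered triple of distinct branches at the same branch point, called its \emph{centre}. We write $\sT$ for the set of tripods. The centre of $(T_1,T_2,T_3)$ is the median of any triple of points in $T_1\times T_2\times T_3$. These products are therefore pairwise disjoint, and every $\mu\in\Prob(X)$ satisfies
\begin{equation}\label{eq:tripods}
\sum_{(T_1,T_2,T_3)\in\sT}\mu(T_1)\mu(T_2)\mu(T_3)\ \leq\ 1.
\end{equation}

\begin{lem}\label{lem:determine}
Let $b\in\Br(X)$ and let $\sigma$ be a finite signed measure carried by $\Ends(X)$. If $\sigma(X)=0$ and $\sigma(T)=0$ for every branch $T$ that does not contain $b$, then $\sigma=0$.
\end{lem}

\begin{proof}
Any two of these branches are nested or disjoint. Two distinct ends $y,w$ lie in different branches at the median of $(b,y,w)$, and neither of these contains $b$. We thus have a countable family of Borel sets that separates the points of the standard Borel space $\Ends(X)$, and hence generates its $\sigma$-algebra. Together with $\varnothing$ and $X$, the family is stable under intersections. The claim follows.
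\end{proof}

An action is \emph{dendro-minimal} if no proper sub-dendrite is invariant. We shall use the following results of Duchesne and Monod.

\begin{prop}\label{prop:DM}
Let $\Gamma$ be a group acting on a dendrite $X$.
\begin{enumerate}[label=(\roman*)]
\item The action is elementary if and only if it has a finite orbit, if and only if it preserves a probability measure~\cite[Prop.~3.2]{DM1}.\label{pt:elem}
\item If the action is non-elementary, there is a unique minimal invariant sub-dendrite~\cite[Lemma~4.1]{DM1}.
\item If the action is dendro-minimal and $Y,Y'$ are proper sub-dendrites, then $\gamma Y\cap Y'=\varnothing$ for some $\gamma\in\Gamma$~\cite[Lemma~2.6]{DM2}.\label{pt:dis}
\item If the action is dendro-minimal, then a normal subgroup of $\Gamma$ either acts dendro-minimally or fixes $\Ends(X)$ pointwise~\cite[Lemma~4.3]{DM2}.\qed\label{pt:normal}
\end{enumerate}
\end{prop}

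\subsection{Metrics of Poincar\'e type}\label{sec:metric}
Let $M$ be quasi-K\"ahler. After blowing up, we can write $M=\oM\setminus D$, where $\oM$ is compact K\"ahler and $D$ is a possibly empty divisor with simple normal crossings. We endow $M$ with a K\"ahler metric $\omega$ of Poincar\'e type; see~\cite{Kobayashi} or~\cite[\S1]{Auvray}. In a chart where $D=\{z_1\cdots z_r=0\}$, such a metric is comparable to
$$\sum_{j\leq r}\frac{|dz_j|^2}{|z_j|^2\log^2|z_j|}+\sum_{j>r}|dz_j|^2 .$$
It is complete, has finite volume, and has bounded geometry in the following sense. Every point is the image of the origin under a local biholomorphism from the unit ball of $\CC^n$ to $M$, and the pulled back metrics are uniformly comparable to the Euclidean one, with uniformly bounded derivatives. We record four standard consequences.

\begin{enumerate}[label=(P\arabic*)]
\item For every $k$ there is $C_k$ such that $|\nabla^k u|\leq C_k u$ for all non-negative harmonic functions $u$ on $\wM$. This is the Harnack inequality combined with interior estimates.\label{P:harnack}
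\item The heat semigroup of $\wM$ preserves constants, and every bounded continuous subharmonic function on $M$ is constant. These follow respectively from the curvature bound and from the finiteness of the volume~\cite{Grigoryan}.\label{P:heat}
\item If $\eta$ is a form of degree $2n-1$ on a covering space of $M$ and if $\eta$ and $d\eta$ are integrable, then $\int d\eta=0$. This is Gaffney's theorem~\cite{Gaffney}.\label{P:stokes}
\item A bounded holomorphic section of $\Sym^k\Omega^1_M$ extends to a holomorphic section of $\Sym^k\Omega^1_{\oM}(\log D)$. Indeed, its coefficients in a logarithmic frame are bounded.\label{P:extend}
\end{enumerate}

\subsection{Fibrations}\label{sec:fib}
Let $C$ be a compact Riemann surface with finitely many points removed, possibly none. A \emph{fibration} is a surjective holomorphic map $f\colon M\to C$ that extends meromorphically to $\oM$ and has connected general fibre $F$.

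There is a finite set $\Sigma\se C$ outside which $f$ is a locally trivial bundle. For $c\in\Sigma$, let $k_c$ be the greatest common divisor of the multiplicities of the components of $f\inv(c)$, and let $\ell_c$ be a small loop around $c$. The orbifold group of $f$ is
$$\Lambda_f\ =\ \pi_1(C\setminus\Sigma)\big/\langle\!\langle \ell_c^{k_c} : c\in\Sigma\rangle\!\rangle .$$
It is either virtually abelian or a non-elementary Fuchsian group. The following fact is well known.

\begin{lem}\label{lem:exact}
The sequence $\pi_1(F)\to\pi_1(M)\to\Lambda_f\to1$ is exact.
\end{lem}

\begin{proof}
Let $M_0=f\inv(C\setminus\Sigma)$. The sequence $\pi_1(F)\to\pi_1(M_0)\to\pi_1(C\setminus\Sigma)\to 1$ is exact. The group $\pi_1(M)$ is the quotient of $\pi_1(M_0)$ by the meridians of the components of $f\inv(\Sigma)$. The meridian of a component of $f\inv(c)$ of multiplicity $k$ maps to a conjugate of $\ell_c^k$.
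\end{proof}

\subsection{Vector valued forms}
We write $J$ for the complex structure and $\dc=i(\bar\partial-\partial)$, so that $\dc u=-du\circ J$ for a function $u$. A continuous multilinear form $B$ on a real Banach space $E$ is evaluated on $E$-valued differential forms by the rule
$$B(\mu_1\otimes\xi_1,\ldots,\mu_k\otimes\xi_k)=B(\mu_1,\ldots,\mu_k)\,\xi_1\wedge\cdots\wedge\xi_k .$$

\begin{lem}\label{lem:forms}
The following hold at every point of a K\"ahler manifold of dimension $n\geq2$. Here $B$ is a bilinear form on $E$ and $m$ is a smooth map to $E$.
\begin{enumerate}[label=(\roman*)]
\item The $(1,1)$-part $\beta$ of $B(dm,\dc m)$ satisfies
$$\beta(\xi,J\xi)=B\big(dm(\xi),dm(\xi)\big)+B\big(dm(J\xi),dm(J\xi)\big)$$
for all tangent vectors $\xi$. In particular, it depends only on the symmetric part of $B$.\label{pt:11}
\item Let $\zeta$ be a real $E$-valued $(1,1)$-form with $\zeta\wedge\omega^{n-1}=0$. If $B$ is symmetric and positive definite on the span of the coefficients of $\zeta$, then $B(\zeta,\zeta)\wedge\omega^{n-2}\leq0$, with equality only for $\zeta=0$.\label{pt:HR}
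\item Let $\beta$ be a semi-positive $(1,1)$-form and $u$ a real function with $du\neq0$. Then $\beta\wedge du\wedge\dc u\wedge\omega^{n-2}\geq0$, with equality only if $\beta$ vanishes on $\ker\partial u$.\label{pt:trace}
\end{enumerate}
\end{lem}

\begin{proof}
The first point follows from $\dc m=-dm\circ J$. After diagonalising $B$, the second is the pointwise Hodge--Riemann relation for primitive $(1,1)$-forms. In the third, the expression is a positive multiple of the trace of $\beta$ on $\ker\partial u$.
\end{proof}

\section{A curvature tensor from arcs}\label{sec:tensor}
Let $X$ be a dendrite with at least one branch point. Let $E$ be the Banach space of finite signed Borel measures on $X$, and $E_0$ the subspace of measures of total mass zero.

Given four points of $X$, set $s(xy|zw)=1$ if $[x,y]\cap[z,w]=\varnothing$, and $s(xy|zw)=0$ otherwise. This is the indicator function of an open subset of $X^4$. It depends only on the splitting of the four points into two pairs.

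\begin{defn}
For $\mu_1,\ldots,\mu_4\in E$, let
$$R(\mu_1,\mu_2,\mu_3,\mu_4)=\int_{X^4}\big(s(xz|yw)-s(xw|yz)\big)\,d\mu_1(x)\,d\mu_2(y)\,d\mu_3(z)\,d\mu_4(w).$$
\end{defn}

The integrand is the sign of the overlap of the oriented arcs $[x,y]$ and $[z,w]$, as described in the introduction. The form $R$ is continuous and invariant under $\Homeo(X)$.

\begin{lem}\label{lem:sym}
The form $R$ is alternating in its first two arguments and in its last two, and it is unchanged when these two pairs are exchanged. Moreover,
\begin{equation}\label{eq:bianchi}
R(\mu_1,\mu_2,\mu_3,\mu_4)=R(\mu_1,\mu_3,\mu_2,\mu_4)+R(\mu_1,\mu_4,\mu_3,\mu_2).
\end{equation}
\end{lem}

\begin{proof}
The integrand has these symmetries. For~\eqref{eq:bianchi}, the two terms on the right have integrands $s(xy|zw)-s(xw|yz)$ and $s(xz|yw)-s(xy|zw)$.
\end{proof}

We now show that $R$ has two definite signs. Call $\mu\in\Prob(X)$ \emph{admissible} if it is carried by $\Ends(X)$, has no atom, and gives positive mass to every branch. The first sign provides a metric.

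\begin{prop}\label{prop:pos}
Let $\mu$ be admissible. Let $\nu$ be either $\mu$ or the Dirac mass at a branch point. Then
$$R(\sigma,\mu,\sigma,\nu)>0$$
for every non-zero $\sigma\in E_0$ carried by $\Ends(X)$.
\end{prop}

\begin{proof}
Fix $y,w\in X$ and let $\pi\colon X\to[y,w]$ be the first-point map. If $\pi(x)=\pi(z)$, this point lies on all four arcs $[x,y]$, $[z,w]$, $[x,w]$ and $[y,z]$. If $\pi(x)\neq\pi(z)$, then exactly one of $s(xy|zw)$ and $s(xw|yz)$ is $1$, according to the order of $\pi(x)$ and $\pi(z)$ along $[y,w]$. Hence
$$s(xy|zw)+s(xw|yz)=1-\mathbf 1_{\pi(x)=\pi(z)}.$$
The two terms on the left have the same integral against $d\sigma(x)\,d\sigma(z)$. On the other hand, $s(xz|yw)=1$ if and only if $x$ and $z$ lie in the same component of $X\setminus[y,w]$. Since $\sigma(X)=0$, we obtain
\begin{equation}\label{eq:squares}
R(\sigma,\delta_y,\sigma,\delta_w)=\sum_U\sigma(U)^2+\frac12\sum_{t\in[y,w]}\sigma\big(\pi\inv(t)\big)^2 ,
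\end{equation}
where $U$ ranges over the components of $X\setminus[y,w]$. In particular, this quantity is non-negative.

Let $b$ be the branch point carrying $\nu$, or any branch point if $\nu=\mu$. By Lemma~\ref{lem:determine}, there is a branch $T$ with $b\notin T$ and $\sigma(T)\neq0$; say that it is a branch at $c$. Complete it to a tripod $(T,T',T'')$ such that $b\in T''\cup\{c\}$. If $y\in T'$ and $w\in T''\cup\{c\}$, then $T$ is a component of $X\setminus[y,w]$. Integrating~\eqref{eq:squares} gives
$$R(\sigma,\mu,\sigma,\nu)\ \geq\ \mu(T')\,\nu\big(T''\cup\{c\}\big)\,\sigma(T)^2\ >\ 0.\qedhere$$
\end{proof}

The second sign provides the curvature: on measures of mass zero, $R$ is a sum of tensors of constant negative curvature, one for each branch point. For $b\in\Br(X)$, write
$$\langle\sigma,\tau\rangle_b=\sum_{T\in\sB_b}\sigma(T)\tau(T).$$

\begin{prop}\label{prop:neg}
Let $\sigma_1,\ldots,\sigma_4\in E_0$ be carried by $\Ends(X)$ and without atoms. Then
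$$R(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=-\sum_{b\in\Br(X)}\Big(\langle\sigma_1,\sigma_3\rangle_b\langle\sigma_2,\sigma_4\rangle_b-\langle\sigma_1,\sigma_4\rangle_b\langle\sigma_2,\sigma_3\rangle_b\Big),$$
and the series converges absolutely.
\end{prop}

\begin{proof}
Let $x,y,z,w$ be four distinct ends. The arcs $[x,z]$ and $[y,w]$ are disjoint if and only if there is a tripod $(T,T',T'')$ with $y,w\in T$, $x\in T'$ and $z\in T''$. This tripod is unique, since its centre is the point of $[x,z]$ from which one leaves towards $[y,w]$. The integral of $s(xz|yw)$ is therefore the absolutely convergent sum
$$\sum_{(T,T',T'')\in\sT}\sigma_2(T)\sigma_4(T)\sigma_1(T')\sigma_3(T'').$$
Fix $b$ and $T\in\sB_b$. For each $j$, the branches at $b$ other than $T$ have total $\sigma_j$-mass $-\sigma_j(T)$. Hence the sum of $\sigma_1(T')\sigma_3(T'')$ over the pairs $(T',T'')$ that complete $T$ to a tripod is
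$$\sigma_1(T)\sigma_3(T)-\big(\langle\sigma_1,\sigma_3\rangle_b-\sigma_1(T)\sigma_3(T)\big).$$
The tripods with centre $b$ thus contribute
$$2\sum_{T\in\sB_b}\sigma_1(T)\sigma_2(T)\sigma_3(T)\sigma_4(T)\ -\ \langle\sigma_1,\sigma_3\rangle_b\langle\sigma_2,\sigma_4\rangle_b .$$
The integral of $s(xw|yz)$ is obtained by exchanging $\sigma_3$ and $\sigma_4$. The first term cancels in the difference.
\end{proof}

\section{Harmonic measures}\label{sec:harmonic}
From here until the proof of Theorem~\ref{thm:factor}, we fix a quasi-K\"ahler manifold $M$ of dimension $n\geq 2$ with a metric as in Section~\ref{sec:metric}. We also fix a non-elementary dendro-minimal action of $\Gamma=\pi_1(M)$ on a dendrite $X$. Since there is no finite orbit, $X$ is not a finite tree; in particular, it has branch points.

\begin{prop}\label{prop:harmonic}
There is a $\Gamma$-equivariant smooth harmonic map $m\colon\wM\to E$, $p\mapsto m_p$, with the following properties.
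\begin{enumerate}[label=(\roman*)]
\item Every $m_p$ is an admissible probability measure.
\item There is a constant $K$ such that the first and second derivatives of $m$ at $p$ along unit vectors are measures of mass zero bounded in absolute value by $Km_p$.\label{pt:bound}
\item For every branch $T$, the harmonic function $u_T\colon p\mapsto m_p(T)$ is non-constant.\label{pt:nonconst}
\end{enumerate}
\end{prop}

\begin{proof}
The classes of measurable equivariant maps $\wM\to\Prob(X)$ form a non-empty convex weak-* compact subset of the dual of $L^1(\wM,C(X))$. By~\ref{P:heat}, the heat operators preserve this set. They commute and are weak-* continuous, so the Markov--Kakutani theorem provides a common fixed point $m$.

For $\phi\in C(X)$, the function $p\mapsto\int\phi\,dm_p$ has a unique smooth harmonic representative. These representatives define a probability measure $m_p$ for every $p$, and equivariance holds everywhere. The estimates~\ref{P:harnack} are uniform in $\phi$ for $0\leq\phi\leq 1$. They show that $m$ is smooth as a map to $E$, and they give~\ref{pt:bound}. It follows that $p\mapsto m_p(A)$ is harmonic for every Borel set $A$.

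\smallskip
We claim that $m_p$ vanishes on all arcs, including points. Let
$$a(p)=\sup_{x,y\in X}m_p([x,y]).$$
This supremum is attained, because $m_p([x,y])$ is upper semi-continuous in $(x,y)$. The function $a$ is bounded, Lipschitz, subharmonic and $\Gamma$-invariant. By~\ref{P:heat} it is constant. Fix $p_0$ and an arc $I$ with $m_{p_0}(I)=a$. The maximum principle gives $m_p(I)=a$ for all $p$, and thus $m_{p_0}(\gamma I)=a$ for all $\gamma\in\Gamma$.

Finitely many translates of $I$ always lie in a finite tree, which is a proper sub-dendrite. By Proposition~\ref{prop:DM}\ref{pt:dis} and induction, $I$ has infinitely many pairwise disjoint translates. Hence $a=0$, as claimed. In particular, $m_p$ has no atom and is carried by $\Ends(X)$.

\smallskip
Finally, let $T$ be a branch and $\epsilon>0$. An end has arbitrarily small open neighbourhoods with connected complement. There is thus a proper sub-dendrite $Y$ with $m_{p_0}(Y)>1-\epsilon$. Proposition~\ref{prop:DM}\ref{pt:dis}, applied to $Y$ and $X\setminus T$, gives $\gamma$ with $\gamma Y\se T$. Then $u_T(\gamma p_0)>1-\epsilon$. Therefore $\sup u_T=1$, and $u_T>0$ everywhere by the maximum principle. This proves admissibility. Since the other branches at the same point also have positive mass, $u_T<1$ everywhere, and~\ref{pt:nonconst} follows.
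\end{proof}

We fix such a map $m$. By~\ref{pt:bound}, its first and second derivatives are carried by $\Ends(X)$ and have no atom, so Propositions~\ref{prop:pos} and~\ref{prop:neg} apply to them.

\section{The Bochner formula}\label{sec:bochner}
The aim of this section is the following result.

\begin{thm}\label{thm:pluri}
We have $d\dc m=0$. Moreover, $\partial u_T\wedge\partial u_{T'}=0$ whenever $T$ and $T'$ are branches at the same point.
\end{thm}

To shorten the formulas, we set
$$\alpha=dm,\qquad\alpha^c=\dc m,\qquad\zeta=d\dc m.$$
For $b\in\Br(X)$, we define a semi-positive $(1,1)$-form on $\wM$ by
$$\rho_b=\sum_{T\in\sB_b}du_T\wedge\dc u_T .$$

\begin{prop}\label{prop:bochner}
The three-form $\theta=R(\alpha^c,m,\zeta,m)+\frac12R(\alpha^c,\alpha^c,\alpha,m)$ satisfies
$$d\theta\wedge\omega^{n-2}=\Big(R(\zeta,m,\zeta,m)-\sum_{b\in\Br(X)}\rho_b\wedge\rho_b\Big)\wedge\omega^{n-2}.$$
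\end{prop}

\begin{proof}
We have $d\alpha=0$, $d\alpha^c=\zeta$ and $d\zeta=0$. The Leibniz rule gives
\begin{align*}
dR(\alpha^c,m,\zeta,m)&=R(\zeta,m,\zeta,m)-R(\alpha^c,\alpha,\zeta,m)-R(\alpha^c,m,\zeta,\alpha),\\
dR(\alpha^c,\alpha^c,\alpha,m)&=-2R(\alpha^c,\zeta,\alpha,m)-R(\alpha^c,\alpha^c,\alpha,\alpha).
\end{align*}
In the second line we used $R(\zeta,\alpha^c,\alpha,m)=-R(\alpha^c,\zeta,\alpha,m)$, which holds because $\zeta$ has even degree. For the same reason, no sign appears when we apply~\eqref{eq:bianchi} to obtain
$$R(\alpha^c,\alpha,\zeta,m)=R(\alpha^c,\zeta,\alpha,m)+R(\alpha^c,m,\zeta,\alpha).$$
Therefore
\begin{equation}\label{eq:dtheta}
d\theta=R(\zeta,m,\zeta,m)-\tfrac12R(\alpha^c,\alpha^c,\alpha,\alpha)-2R(\alpha^c,\alpha,\zeta,m).
\end{equation}

The form $\zeta$ has type $(1,1)$, and $R$ is alternating in its first two arguments. By Lemma~\ref{lem:forms}\ref{pt:11}, the last term of~\eqref{eq:dtheta} has no component of type $(2,2)$. Its product with $\omega^{n-2}$ thus vanishes.

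For the middle term, write $\alpha_T=du_T$ and $\alpha^c_T=\dc u_T$. Proposition~\ref{prop:neg} yields
\begin{align*}
R(\alpha^c,\alpha^c,\alpha,\alpha)&=-\sum_b\sum_{T,T'\in\sB_b}\alpha^c_T\wedge\alpha^c_{T'}\wedge\big(\alpha_T\wedge\alpha_{T'}-\alpha_{T'}\wedge\alpha_T\big)\\
&=2\sum_b\sum_{T,T'\in\sB_b}(\alpha_T\wedge\alpha^c_T)\wedge(\alpha_{T'}\wedge\alpha^c_{T'})\ =\ 2\sum_b\rho_b\wedge\rho_b .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pluri}]
The form $\theta$ is $\Gamma$-invariant, so it descends to $M$. Both $\theta$ and $d\theta$ are bounded, by~\eqref{eq:dtheta} and Proposition~\ref{prop:harmonic}\ref{pt:bound}. Since $M$ has finite volume and $\omega$ is closed, \ref{P:stokes} gives
$$\int_Md\theta\wedge\omega^{n-2}=0.$$

Harmonicity of $m$ means that $\zeta\wedge\omega^{n-1}=0$. The symmetric bilinear form $R(\cdot,m_p,\cdot,m_p)$ is positive definite on the span of the coefficients of $\zeta$ at $p$, by Proposition~\ref{prop:pos}. Lemma~\ref{lem:forms}\ref{pt:HR} now shows that
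$$R(\zeta,m,\zeta,m)\wedge\omega^{n-2}\leq0,$$
with equality only where $\zeta=0$. By Lemma~\ref{lem:forms}\ref{pt:trace}, each term
$$du_T\wedge\dc u_T\wedge du_{T'}\wedge\dc u_{T'}\wedge\omega^{n-2}$$
of $\rho_b\wedge\rho_b\wedge\omega^{n-2}$ is non-negative, and it vanishes only where $\partial u_T\wedge\partial u_{T'}=0$.

Thus all contributions to the right-hand side of Proposition~\ref{prop:bochner} are non-positive. They are continuous and their total integral is zero, so they all vanish.
\end{proof}

\section{A foliation from tripods}\label{sec:foliation}
By Theorem~\ref{thm:pluri}, each $\partial u_T$ is a non-zero closed holomorphic one-form, and each branch point defines a holomorphic foliation of $\wM$. In a simplicial tree, one would compare the foliations of two adjacent vertices through their common edge. In a dendrite there need not be any adjacent branch points. Nonetheless, the foliations all agree.

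\begin{thm}\label{thm:foliation}
For every branch $T_1$ and every Borel set $A\se X$, we have $\partial\, m(A)\wedge\partial u_{T_1}=0$.
\end{thm}

The proof is a second integration by parts. It takes place on the covering of $M$ associated to a tripod, where the centre of the tripod provides an invariant Dirac mass.

\begin{proof}
Complete $T_1$ to a tripod $(T_1,T_2,T_3)$, with centre $b$, and write $u_j=u_{T_j}$. Let $H<\Gamma$ be the stabiliser of this tripod and let $M_H=\wM/H$. The functions $u_j$ descend to $M_H$. By~\eqref{eq:tripods},
\begin{equation}\label{eq:L1}
\int_{M_H}u_1u_2u_3\ =\ \int_M\ \sum_{\gamma\in\Gamma/H}u_{\gamma T_1}u_{\gamma T_2}u_{\gamma T_3}\ \leq\ \vol(M).
\end{equation}
Consider the $(1,1)$-form
$$\Theta=u_1u_2u_3\,du_1\wedge\dc u_1$$
on $M_H$. It is integrable, by~\eqref{eq:L1} and because $du_1$ is bounded. It is closed by Theorem~\ref{thm:pluri}, since $d\dc u_1=0$ and $du_j\wedge\partial u_1\wedge\bar\partial u_1=0$ for $j=1,2,3$.

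As $H$ fixes $b$, the one-form
$$\lambda=R(\alpha^c,m,\delta_b,m)$$
also descends to $M_H$. Using $d\alpha^c=0$, we compute
$$d\lambda=-R(\alpha^c,\alpha,\delta_b,m)+R(\alpha^c,m,\alpha,\delta_b).$$
In particular, $\lambda$ and $d\lambda$ are bounded. We apply Lemma~\ref{lem:forms}\ref{pt:11} to both terms. The first has no $(1,1)$-part. The $(1,1)$-part of the second is $-\beta$, where
$$\beta(\xi,J\xi)=R\big(dm(\xi),m,dm(\xi),\delta_b\big)+R\big(dm(J\xi),m,dm(J\xi),\delta_b\big).$$
By Proposition~\ref{prop:pos}, the form $\beta$ is semi-positive, and $\beta(\xi,J\xi)=0$ implies $dm(\xi)=0$.

We now apply~\ref{P:stokes} to $\lambda\wedge\Theta\wedge\omega^{n-2}$ and obtain
$$\int_{M_H}\beta\wedge\Theta\wedge\omega^{n-2}=0.$$
Recall that $u_1u_2u_3>0$. By Lemma~\ref{lem:forms}\ref{pt:trace}, the form $\beta$ vanishes on the complex hyperplane $\ker\partial u_1$ wherever $\partial u_1\neq0$. Hence $dm$ vanishes on that hyperplane, which proves the theorem.
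\end{proof}

\section{Fibrations from Poincar\'e series}\label{sec:series}
We now have a $\Gamma$-invariant foliation of $\wM$, and $m$ is constant along its leaves. To see that it comes from a map to a curve, we sum over all tripods.

\begin{prop}\label{prop:integral}
There is a non-constant meromorphic function $\fhi$ on $\oM$, without indeterminacy point in $M$, whose lift to $\wM$ satisfies $d\fhi\wedge\partial u_T=0$ for every branch $T$.
\end{prop}

\begin{proof}
For a tripod $\tau=(T_1,T_2,T_3)$, consider the symmetric product
$$c_\tau=\partial u_{T_1}\cdot\partial u_{T_2}\cdot\partial u_{T_3}.$$
It is a non-zero holomorphic section of $\Sym^3\Omega^1_{\wM}$. By Proposition~\ref{prop:harmonic}\ref{pt:bound}, its norm is at most a constant times $u_{T_1}u_{T_2}u_{T_3}$. In view of~\eqref{eq:tripods}, the sum $\sum_\tau|c_\tau|$ is bounded on $\wM$, and by the Harnack inequality it converges locally uniformly. Thus, for each $k\geq1$, the series
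$$P_k=\sum_{\tau\in\sT}c_\tau^{\,k}$$
defines a bounded $\Gamma$-invariant holomorphic section of $\Sym^{3k}\Omega^1_{\wM}$. By~\ref{P:extend}, we can view it as a section of $\Sym^{3k}\Omega^1_{\oM}(\log D)$.

Fix a branch $T_0$. Since $\wM$ is simply connected, there is a holomorphic function $\Phi$ with $d\Phi=\partial u_{T_0}$. Let $U\se\wM$ be a small polydisc on which $\Phi$ is a coordinate. By Theorem~\ref{thm:foliation}, every $u_T$ depends only on $\Phi$ in $U$. We can therefore write
$$c_\tau=h_\tau\,d\Phi^3,\qquad P_k=q_k\,d\Phi^{3k},\qquad q_k=\sum_\tau h_\tau^k$$
on $U$, where $h_\tau$ and $q_k$ are holomorphic functions of $\Phi$. At each point of $U$ and for small $z\in\CC$, we have
\begin{equation}\label{eq:newton}
\prod_\tau(1-zh_\tau)=\exp\Big(-\sum_{k\geq1}q_kz^k/k\Big).
\end{equation}
The left-hand side is an entire function of $z$, whose zeros are the inverses of the non-zero values $h_\tau$. Since the $h_\tau$ do not vanish identically, some $q_r$ does not vanish identically. After shrinking $U$, we have $q_r=w^r$ for a nowhere vanishing holomorphic function $w$.

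The sections $P_k^{\,r}$ and $P_r^{\,k}$ of $\Sym^{3kr}\Omega^1_{\oM}(\log D)$ are proportional on $U$, hence everywhere. Their ratio is a meromorphic function $\fhi_k$ on $\oM$, equal to $(q_k/w^k)^r$ on $U$. It satisfies $d\fhi_k\wedge\partial u_T=0$ on $U$, and hence on $\wM$.

\smallskip
We claim that some $\fhi_k$ is non-constant. Otherwise all $q_k/w^k$ are constant on $U$. By~\eqref{eq:newton}, the entire function $\prod_\tau(1-zh_\tau/w)$ is then independent of the point of $U$. Each $h_\tau/w$ thus takes its values in a countable set, and is therefore constant. By analytic continuation, the sections $c_\tau$ are constant multiples of each other on all of $\wM$.

Let $p$ be a point where they do not vanish. Since $\sum_\tau|c_\tau(p)|$ converges, the tripods that maximise $|c_\tau(p)|$ form a non-empty finite set. This set does not depend on $p$, so it is $\Gamma$-invariant. The centres of these tripods form a finite invariant subset of $X$, contrary to our assumption. The claim is proved, and we let $\fhi$ be a non-constant $\fhi_k$.

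\smallskip
Finally, suppose that $\fhi$ has an indeterminacy point in $M$, and lift it to $p\in\wM$. Near $p$, write $\fhi=g_1/g_2$ with coprime holomorphic germs vanishing at $p$. The hypersurface germs $\{g_1=tg_2\}$, for $t\in\CC$, all pass through $p$, and no two share a component. They are reduced for generic $t$. For such $t$, the relation $d\fhi\wedge d\Phi=0$ shows that $\Phi$ is constant on them, equal to $\Phi(p)$. The germ $\{\Phi=\Phi(p)\}$ would then contain infinitely many distinct irreducible hypersurfaces. This is absurd, since $\Phi$ is not constant.
\end{proof}

We can now prove Theorem~\ref{thm:i:main}, together with the complement announced after it. There is no restriction on the dimension in this statement.

\begin{thm}\label{thm:factor}
Let $M$ be a quasi-K\"ahler manifold and let $\Gamma=\pi_1(M)$ act non-elementarily and dendro-minimally on a dendrite $X$. Let $X_0\se X$ be the set of points that are not interior to a free arc.

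Then there is a hyperbolic fibration $f\colon M\to C$ such that the kernel of $\Gamma\to\Lambda_f$ fixes $X_0$ pointwise. Moreover, there is a non-elementary action of $\Lambda_f$ on $X$ that induces the given $\Gamma$-action on $X_0$.
\end{thm}

\begin{proof}
If $M$ is a curve, we take for $f$ the identity. It is hyperbolic because $\Gamma$ is not amenable, by Proposition~\ref{prop:DM}\ref{pt:elem}. We thus assume $n\geq2$.

Let $\fhi$ be as in Proposition~\ref{prop:integral}. After blowing up $\oM$ over $D$, it becomes a holomorphic map to $\PP^1$. Its Stein factorisation is a holomorphic map $\oM\to\overline C$ with connected fibres onto a compact Riemann surface. Only finitely many fibres lie in $D$. A general fibre is smooth and connected, and it remains connected when its intersection with $D$ is removed. The restriction to $M$ is therefore a fibration $f\colon M\to C$, where $C=f(M)$.

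Let $F$ be a general fibre and let $N$ be the image of $\pi_1(F)$ in $\Gamma$. By Lemma~\ref{lem:exact}, $N$ is the kernel of $\Gamma\to\Lambda_f$. By Theorem~\ref{thm:foliation} and Proposition~\ref{prop:integral}, $dm$ vanishes on the kernel of $df$ over a dense open subset of $\wM$. By continuity, it does so wherever $df\neq0$. Hence $m$ is constant on each component of the preimage of $F$ in $\wM$. Such a component is $N$-invariant, so $N$ preserves a probability measure on $X$.

By Proposition~\ref{prop:DM}\ref{pt:elem}, the $N$-action is elementary. It is not dendro-minimal, since $X$ is not an arc. Proposition~\ref{prop:DM}\ref{pt:normal} now shows that $N$ lies in the group $\Fix(\Ends(X))$ of homeomorphisms that fix every end. Such a homeomorphism fixes every branch point, because a branch point is the median of three ends. A point that is neither an end nor in the closure of $\Br(X)$ is interior to a free arc. Thus $\Fix(\Ends(X))$ fixes $X_0$ pointwise, and so does $N$.

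\smallskip
If $X$ has no free arc, the action factors through $\Lambda_f$. Otherwise, \cite[Theorem~3.4]{DM2} provides a decomposition $\Homeo(X)=\Fix(\Ends(X))\rtimes A$ for some subgroup $A$. Composing the given action with the projection to $A$, we obtain an action on $X$ that factors through $\Lambda_f$ and is unchanged on $X_0$. A finite orbit of the new action would give one in $X_0$: either the orbit itself, or the extremities of the maximal free arcs whose interiors it meets. The new action is therefore non-elementary.

In both cases $\Lambda_f$ is not amenable, so $f$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:i:pluri}]
For $n\geq2$, combine Proposition~\ref{prop:harmonic} with Theorems~\ref{thm:pluri} and~\ref{thm:foliation}. For $n=1$, harmonic functions are pluriharmonic, and the proof of Proposition~\ref{prop:harmonic} applies unchanged.
\end{proof}

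\begin{example}\label{ex:free}
Let $M=\CC^*\times(\CC\setminus\{0,1\})$, so that $\Gamma=\ZZ\times F_2$. The free group $F_2$ acts on the end compactification of its Cayley tree. Let $\ZZ$ act inside every oriented edge by one and the same non-trivial increasing homeomorphism of $[0,1]$. This defines a faithful, non-elementary and dendro-minimal action of $\Gamma$. Since $\Gamma$ is not Fuchsian, the action does not factor through any $\Lambda_f$.
\end{example}

\begin{rem}
The statement has no analogue for the circle. By Nielsen's construction, the mapping class group of a closed surface of genus $g\geq2$ with one marked point acts faithfully and minimally on the circle. Its level subgroups of level at least three are fundamental groups of smooth quasi-projective varieties, and they are not Fuchsian.
\end{rem}

\section{Groups with only elementary actions}\label{sec:appl}
It remains to deduce the corollaries of the introduction. Triangle groups are excluded by a topological version of a lemma of Serre for trees.

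\begin{lem}\label{lem:serre}
Let $g,h$ be homeomorphisms of a dendrite $X$. If $g$, $h$ and $gh$ have finite order, then $g$ and $h$ have a common fixed point.
\end{lem}

\begin{proof}
Every homeomorphism of $X$ has a fixed point. A homeomorphism of finite order that fixes both extremities of an arc fixes it pointwise. Hence $\Fix(g)$ and $\Fix(h)$ are sub-dendrites. Suppose that they are disjoint, and let $[x,y]$ be the arc that meets $\Fix(g)$ only at $x$ and $\Fix(h)$ only at $y$. Let $U$ be the component of $X\setminus\{x\}$ containing $y$, and $V$ the component of $X\setminus\{y\}$ containing $x$.

If $gU=U$, then $[x,y]\cap g[x,y]$ is a non-trivial arc $I$ starting at $x$. The arcs $I$ and $g\inv I$ are initial segments of $[x,y]$, so they are nested. They are equal since $g$ has finite order. Then $g$ fixes the other extremity of $I$, which is absurd. Thus $gU\cap U=\varnothing$, and likewise $hV\cap V=\varnothing$.

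Since $X\setminus U\se V$ and $X\setminus V\se U$, we deduce
$$gh(X\setminus U)\ \se\ g(X\setminus V)\ \se\ gU\ \subsetneq\ X\setminus U .$$
This is impossible for an element $gh$ of finite order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:i:equiv}]
Assume~(i). By Theorem~\ref{thm:factor}, there is a hyperbolic fibration $f$ such that $\Lambda_f$ acts non-elementarily on a dendrite. By Lemma~\ref{lem:serre}, $\Lambda_f$ is not a triangle group. This is~(iii).

Assume~(iii). If $C$ is not compact, then $\Lambda_f$ is a free product of cyclic groups. If $C$ is compact, the orbifold contains an essential simple closed curve, along which $\Lambda_f$ splits over $\ZZ$. Since $\Lambda_f$ is a non-elementary Fuchsian group, the Bass--Serre tree is in both cases as required in~(ii).

Assume~(ii). Passing to an invariant subtree, we can suppose that the tree is countable. Together with its ends, it carries a canonical topology that makes it a dendrite~\cite[\S12]{DM1}. A finite orbit in this dendrite would yield an invariant vertex, edge, end or pair of ends. This proves~(i).
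\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:i:T}]
An infinite Fuchsian group has a finite index subgroup that maps onto $\ZZ$, so it is not a quotient of a Kazhdan group. In the second case, a fibre of a fibration would be a non-zero effective divisor with self-intersection zero, whereas every non-zero effective divisor is ample. In both cases there is no hyperbolic fibration, and Theorem~\ref{thm:i:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:i:mcg}]
By Proposition~\ref{prop:DM}\ref{pt:elem}, we can replace $\Gamma$ by a subgroup of finite index. For $L\geq3$, the level $L$ subgroup $\Mod_g(L)$ is the fundamental group of the moduli space $\mathcal M_g(L)$, which is a smooth aspherical quasi-projective variety. Its finite covers are quasi-projective too. The first statement therefore follows from Theorem~\ref{thm:i:main}, since a non-elementary Fuchsian group has a finite index subgroup that maps onto a non-abelian free group.

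Suppose now that $g\geq7$ and that $\Gamma$ contains the Torelli group. By the congruence subgroup property for $\mathrm{Sp}_{2g}(\ZZ)$, it contains some $\Mod_g(L)$ with $L\geq 3$. It suffices to show that $M=\mathcal M_g(L)$ has no fibration $f\colon M\to C$.

The Satake compactification of $M$ is projective and has a boundary of codimension at least two. Hence $M$ contains a complete curve on which $f$ is not constant. It follows that $C$ is compact and that the pull-back $e\in H^2(M,\QQ)$ of the class of a point of $C$ is non-zero. We have $e^2=0$. On the other hand, Putman~\cite{Putman} proved that $H^2(\Mod_g(L),\QQ)$ is one-dimensional for $g\geq5$. Thus $e$ is a non-zero multiple of the Miller--Morita--Mumford class $\kappa_1$. But $\kappa_1^2\neq0$ in $H^4(\Mod_g,\QQ)$ for $g\geq7$, by Miller's theorem~\cite{Miller} and homological stability~\cite{Wahl}. This class remains non-zero on finite index subgroups, which is a contradiction.
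\end{proof}

\end{document}
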